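# A short proof of the Chen–Guo theorems on the $\pi\mathfrak F$-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Guo gave conditions under which the iterated intersection of the normalizers of the $\mathfrak F$-residuals of the subgroups of a finite group is a generalized hypercentre. We derive their main theorem, at full strength, from one elementary lemma, without the theory of local formations. Their other four headline theorems also follow. Finally, we show that their sufficient condition is not necessary, which answers a question they left open.

## 1. Introduction

All groups are finite. Fix a set of primes $\pi$ and a non-empty subgroup-closed formation $\mathfrak F$. The *residual* $G^{\mathfrak F}$ is the least normal subgroup of $G$ with quotient in $\mathfrak F$. For $H\le G$ and any homomorphism $\varphi$ defined on $G$, we have
$$H^{\mathfrak F}\le G^{\mathfrak F},\qquad \varphi(G^{\mathfrak F})=\varphi(G)^{\mathfrak F}.$$
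We use these two facts without comment.

A group $X$ is *$\pi$-nilpotent* if $X/O_{\pi'}(X)$ is nilpotent. Equivalently, $X$ is $p$-nilpotent for all $p\in\pi$. Equivalently again, $X$ has a normal series in which each factor is central or a $\pi'$-group. A group is *$\pi$-soluble* if its non-abelian composition factors are $\pi'$-groups.

We compare three characteristic subgroups.

* Put $\nu(G)=\bigcap_{H\le G}N_G\big(H^{\mathfrak F}O_{\pi'}(G)\big)$. Define $\nu^0(G)=1$ and $\nu^{i+1}(G)/\nu^i(G)=\nu(G/\nu^i(G))$. The last term of this series is $\nu^\infty(G)$.
* Let $\zeta(G)$ be the product of the normal subgroups $K$ with the following property: for each chief factor $V$ of $G$ below $K$ that is not a $\pi'$-group, $V\rtimes(G/C_G(V))$ has nilpotent residual.
* Let $I(G)$ be the intersection of the subgroups of $G$ that are maximal subject to having $\pi$-nilpotent residual.

In Chen and Guo's notation [2], these are $\mathcal N^\infty_{\pi'\mathfrak F}(G)$, $Z_{\pi(\mathfrak N\circ\mathfrak F)}(G)$ and $\mathrm{Int}_{\mathfrak N_\pi\circ\mathfrak F}(G)$.

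Call a group *$\mathfrak F$-critical* if it is not in $\mathfrak F$ but all its proper subgroups are. Call it *$p$-critical* if its residual is not a $p$-group but the residuals of all its proper subgroups are. The $\pi$-boundary conditions of [2] are:

* **(I)** Every $\mathfrak F$-critical group has $\pi$-nilpotent residual.
* **(II)** For each $p\in\pi$, every $p$-critical group has $\pi$-soluble residual.
* **(III)** For each $p\in\pi$, every $p$-critical group has $\pi$-nilpotent residual.

Here are the main theorem of [2] and its companion, with their original labels.

**Theorem B.**

1. *If (II) holds, then $\nu^\infty(G)=\zeta(G)$ for every group $G$.*
2. *If $\nu^\infty(G)=\zeta(G)$ for every group $G$, then (I) holds.*
3. *The equality $\nu^\infty(G)=\zeta(G)$ holds for every $G$ if and only if it holds whenever $G$ is $p$-critical for some $p\in\pi$ and $G^{\mathfrak F}$ is not $\pi$-soluble.*

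**Theorem D.** *If $G^{\mathfrak F}$ is $\pi$-soluble, then $\nu^\infty(G)=\zeta(G)$.*

Their Theorems C, E and A are stated in §§5–6.

### Previous work

Norms of residuals were studied by Li and Shen [6], Shen, Shi and Qian [9], and Su and Wang [10].

The only proof of Theorems B and D known to me is the original one. It first establishes Theorem A. It then analyses a minimal counterexample, using canonical local definitions of saturated formations and quoted results on formation hypercentres.

For Theorems C and E, Chen and Guo also invoke the main theorem of Guo and Skiba [4] and its soluble version. Intersections such as $I(G)$ have been described through chief factors by Beidleman and Heineken [1] and, more generally, by Murashka and Kuptsova [7].

### What is new

1. **A direct proof of the main theorem (§§2–4).** Given a minimal normal subgroup $N$, we choose a minimal subgroup whose residual does not induce a $p$-group on $N$. One Frattini argument shows that, if this residual is $p$-soluble, then $N$ cannot normalize it. Theorems B(1) and D follow in one paragraph, without induction on $|G|$ and without separating abelian from non-abelian $N$. The main tool is the Schur–Zassenhaus theorem for a normal Sylow subgroup.
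2. **The other theorems as consequences (§§5–6).** The same lemma replaces the Guo–Skiba theorem in the proofs of Theorems C and E. Theorem A, an ingredient of the original proof, is now deduced from Theorem D.
3. **The converse of Theorem B(1) is false (§7).** This was left open in [2, Remark 1.6].

No result of [2] or [4] is assumed. The routine facts in §2 and the proof of B(2) have counterparts in [2]. Frattini extensions of critical groups also appear in the work of Rizhik, Safonova and Skiba [8], who showed that the subgroups which are Frattini extensions of $\mathfrak F$-critical groups suffice to define the $\mathfrak F$-norm.

## 2. Unwinding the definitions

Call a chief factor of $G$ *good* if it is a $\pi'$-group or is centralized by $G^{\mathfrak F}$. Call it *bad* otherwise.

**(2.1)** *$\zeta(G)$ is the largest normal subgroup of $G$ below which all chief factors are good. Hence $\zeta(G/\zeta(G))=1$.*

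Let $V$ be a chief factor, $A=G/C_G(V)$ and $T=V\rtimes A$. If $T^{\mathfrak F}$ is nilpotent, it centralizes the minimal normal subgroup $V$ of $T$, so $A^{\mathfrak F}\le C_A(V)=1$. Conversely, suppose $A^{\mathfrak F}=1$. Since $T/V\cong A\cong T/C_T(V)$, the residual $T^{\mathfrak F}$ lies in the abelian group $V\cap C_T(V)$. Now apply the Jordan–Hölder theorem.

**(2.2)** *Every epimorphism $\varphi:G\to X$ maps $\nu(G)$ into $\nu(X)$. Hence $\nu^\infty(G)$ is the least normal subgroup $K$ with $\nu(G/K)=1$.*

The first claim holds because $\varphi(H)^{\mathfrak F}O_{\pi'}(X)=\varphi\big(H^{\mathfrak F}O_{\pi'}(G)\big)O_{\pi'}(X)$ for all $H\le G$. If $\nu(G/K)=1$ and $\nu^i(G)\le K$, applying it to $G/\nu^i(G)\to G/K$ gives $\nu^{i+1}(G)\le K$.

**(2.3)** *$\zeta(G)\le\nu^\infty(G)$, with equality if and only if $\nu(G/\zeta(G))=1$.*

For every group $X$, the subgroup $\nu(X)$ contains $O_{\pi'}(X)$ and $C_X(X^{\mathfrak F})$. So $G/\nu^\infty(G)$ has no good minimal normal subgroup, and $\zeta(G)$ has trivial image in it. The criterion for equality follows from (2.2).

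**(2.4)** *Let $H\le G$. Then $H^{\mathfrak F}\cap\zeta(G)$ is $\pi$-nilpotent. If the image of $H^{\mathfrak F}$ in $G/\zeta(G)$ is $\pi$-nilpotent, then so is $H^{\mathfrak F}$.*

Intersect $H^{\mathfrak F}$ with a chief series of $G$ below $\zeta(G)$. Each resulting factor is a $\pi'$-group or is central in $H^{\mathfrak F}$.

## 3. The key lemma

We first recall a classical Frattini argument (cf. [5, VI.6.3]).

**Lemma 1.** *Let $R,P\trianglelefteq H$ with $P\le\Phi(H)$. Then $O_{p'}(R)$ maps onto $O_{p'}(RP/P)$. If $RP/P$ is $p$-nilpotent, then so is $R$.*

*Proof.* Let $B$ be the preimage in $R$ of $O_{p'}(RP/P)$. Since $P$ is nilpotent, $B$ has a normal Sylow $p$-subgroup $S\le P$. By Schur–Zassenhaus, $S$ has a complement $Q$ in $B$, unique up to conjugacy. Thus $H=SN_H(Q)$, and $S\le\Phi(H)$ gives $Q\trianglelefteq H$. So $Q\le O_{p'}(R)$, and $Q$ maps onto $O_{p'}(RP/P)$. If $RP/P$ is $p$-nilpotent, then $|R:Q|$ is a power of $p$. ∎

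Now let $N$ be a minimal normal subgroup of $G$, let $p$ be a prime dividing $|N|$, and put $C=C_G(N)$. Then
$$O_{p'}(Y)\le C\quad\text{for every }Y\le G\text{ normalized by }N, \tag{$*$}$$
because $[N,O_{p'}(Y)]\le N\cap O_{p'}(Y)\le O_{p'}(N)=1$.

**Lemma 2.** *In this setting, suppose that $G^{\mathfrak F}\not\le C$. Then there is a subgroup $H\le G$ such that:*

* *(a) $H\cap C\le\Phi(H)$, and $H/(H\cap C)$ is $p$-critical;*
* *(b) if $H^{\mathfrak F}$ is $p$-soluble, then $O_{p'}(H^{\mathfrak F})\not\le C$.*

*Proof.* Bars denote images in $G/C$. If $\overline G^{\mathfrak F}$ were a $p$-group, then $|C_N(G^{\mathfrak F})|\equiv|N|\equiv0\pmod p$. Minimality of $N$ would give $C_N(G^{\mathfrak F})=N$, contrary to hypothesis. So we may choose $H\le G$ minimal such that $\overline H^{\mathfrak F}$ is not a $p$-group. Then $\overline H$ is $p$-critical.

Let $P$ be the preimage in $H$ of $O_p(\overline H)$. If $M\le H$ and $MP=H$, then $M^{\mathfrak F}P=H^{\mathfrak F}P$. Hence $\overline M^{\mathfrak F}$ is not a $p$-group, and so $M=H$. Thus $H\cap C\le P\le\Phi(H)$, which proves (a).

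The normal subgroup $H^{\mathfrak F}P/P$ of $H/P$ is non-trivial, and $O_p(H/P)=1$. If $H^{\mathfrak F}$ is $p$-soluble, it follows that $O_{p'}(H^{\mathfrak F}P/P)\ne1$. Lemma 1 gives $O_{p'}(H^{\mathfrak F})\not\le P$, which proves (b). ∎

## 4. Proof of the main theorem

**Proof of Theorems B(1) and D.** By (2.1) and (2.3), we may pass to $G/\zeta(G)$, assume $\zeta(G)=1$, and prove $\nu(G)=1$. Suppose that $\nu(G)$ contains a minimal normal subgroup $N$ of $G$. Since $O_{\pi'}(G)\le\zeta(G)=1$, the subgroup $N$ normalizes the residual of every subgroup of $G$. Since $N$ is bad, we can choose $p\in\pi$ dividing $|N|$ and take $H$ from Lemma 2. Then $H^{\mathfrak F}$ is $\pi$-soluble: in Theorem D because $H^{\mathfrak F}\le G^{\mathfrak F}$, and in Theorem B(1) by (II), Lemma 2(a) and the nilpotency of $\Phi(H)$. Now Lemma 2(b) contradicts $(*)$ with $Y=H^{\mathfrak F}$. ∎

**Proof of Theorem B(2).** If $G$ is $\mathfrak F$-critical, the residual of each subgroup is $1$ or $G^{\mathfrak F}$, so $\nu(G)=G$. By hypothesis $\zeta(G)=G$, and $G^{\mathfrak F}$ is $\pi$-nilpotent by (2.4). ∎

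**Proof of Theorem B(3).** Necessity is trivial. For sufficiency, let $G$ have least order with $\nu^\infty(G)\ne\zeta(G)$. By Theorem D, $G^{\mathfrak F}$ is not $\pi$-soluble. It therefore suffices to show that $G$ is $p$-critical for some $p\in\pi$.

By (2.1) and (2.3), $G/\zeta(G)$ is also a counterexample, so $\zeta(G)=1$. Choose $N\le\nu(G)$, $p$ and $H$ as in the first proof. Put $C=C_G(N)$ and $D=N\cap H^{\mathfrak F}$. Since $N$ normalizes all residuals of subgroups,
$$D\trianglelefteq N\qquad\text{and}\qquad 1\ne[N,H^{\mathfrak F}]\le D\le\nu(H).$$

Suppose $H<G$. Then $D\le\zeta(H)$ by minimality, so $D$ is $p$-nilpotent by (2.4). Since $O_{p'}(N)=1$, the group $D$ is a non-trivial normal $p$-subgroup of $N$. Hence $N$ is an elementary abelian $p$-group. Now $H^{\mathfrak F}$ centralizes $N/D$ and every chief factor of $H$ below $D$. It therefore induces a $p$-group on $N$, contrary to Lemma 2(a).

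So $H=G$. Thus $C$ is nilpotent and $G/C$ is $p$-critical. The image of $N$ in $X=G/O_{p'}(C)$ is a bad minimal normal subgroup contained in $\nu(X)$, so $X$ is a counterexample too. Hence $O_{p'}(C)=1$. Then $C$ is a $p$-group, and $G$ is $p$-critical. ∎

This completes the proof of the main theorem.

## 5. Theorems C and E

**Theorems C and E.** *The following statements are equivalent:*

1. *$\nu^\infty(G)=I(G)$ for every group $G$;*
2. *$\zeta(G)=I(G)$ for every group $G$;*
3. *condition (III) holds.*

*They are also equivalent when all three are restricted to soluble groups.*

*Proof.* We prove both versions together. Let $\mathfrak B$ be the class of groups with $\pi$-nilpotent residual. It is closed under subgroups and quotients. A normal subgroup $K$ lies in $I(G)$ exactly when $HK\in\mathfrak B$ for every $\mathfrak B$-subgroup $H$ of $G$. By (2.4), the $\mathfrak B$-maximal subgroups of $G$ are the preimages of those of $G/\zeta(G)$. Hence $\zeta(G)\le I(G)$ and $I(G)/\zeta(G)=I(G/\zeta(G))$.

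*Assume (3).* Then $\nu^\infty(G)=\zeta(G)$ by Theorem B(1), or by Theorem D in the soluble case. It remains to show that $\zeta(G)=1$ implies $I(G)=1$.

Suppose instead that $I(G)$ contains a minimal normal subgroup $N$ of $G$. Since $N$ is bad, we can choose $p\in\pi$ dividing $|N|$ and take $H$ from Lemma 2. By (3) and Lemma 2(a), $H^{\mathfrak F}$ is $\pi$-nilpotent modulo $\Phi(H)$. Lemma 1, applied to each prime in $\pi$, gives $H\in\mathfrak B$.

Therefore $HN\in\mathfrak B$. So $Y=(HN)^{\mathfrak F}$ is $p$-nilpotent, contains $H^{\mathfrak F}$, and is normalized by $N$. By $(*)$,
$$O_{p'}(H^{\mathfrak F})\le O_{p'}(Y)\le C_G(N),$$
contrary to Lemma 2(b). Thus (1) and (2) hold.

*Assume (3) fails.* We use a variant of the construction in [2, 4]. Let $L\notin\mathfrak B$ be $p$-critical, with $p\in\pi$. Since $L^{\mathfrak F}$ is not a $p$-group, it acts non-trivially on some composition factor $V$ of the regular $\mathbb F_pL$-module. Put $G=V\rtimes L$, which is soluble if $L$ is. No $\mathfrak B$-subgroup $H$ of $G$ maps onto $L$, so $(HV)^{\mathfrak F}$ is a $p$-group for every such $H$. Hence $V\le I(G)$.

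Put $K=C_L(V)$ and $A=L/K$. Then $V$ is the unique minimal normal subgroup of $G/K=V\rtimes A$, so $O_{\pi'}(G/K)=1$. Also $V$ does not normalize $A^{\mathfrak F}$, since otherwise $[V,A^{\mathfrak F}]\le V\cap A=1$. Hence $\nu(G/K)=1$, and so $\zeta(G)\le\nu^\infty(G)\le K$. As $V\not\le K$, both (1) and (2) fail. ∎

## 6. Theorem A

Let $\mathfrak H$ be a saturated, extension-closed Fitting formation containing all $\pi'$-groups, and let $G_{\mathfrak H}$ denote the $\mathfrak H$-radical. Define $\mu$ and $\mu^\infty$ like $\nu$ and $\nu^\infty$, with $G_{\mathfrak H}$ in place of $O_{\pi'}(G)$. Let $\mathfrak X=\mathfrak H\diamond\mathfrak N\circ\mathfrak F$ be the formation of groups whose $\mathfrak F$-residual is $\mathfrak H$-by-nilpotent.

Saturation enters only through one standard fact [3, IV.4.3]: if a saturated formation contains a group of order divisible by a prime $q$, then it contains the cyclic group $C_q$.

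**Theorem A.** *Suppose that $G^{\mathfrak X}$ is $\pi$-soluble or that (I) holds. The following are equivalent:*

1. *$G\in\mathfrak X$;*
2. *$G/\mu(G)\in\mathfrak X$;*
3. *$G/\mu^\infty(G)\in\mathfrak X$;*
4. *$\mu(G/K)\ne1$ for every proper normal subgroup $K$;*
5. *$\mu^\infty(G)=G$.*

*Proof.* Clearly (1)⇒(2)⇒(3). The proof of (2.2) applies to $\mu$ and gives (4)⇔(5). A non-trivial group $X\in\mathfrak X$ satisfies $\mu(X)\ge X_{\mathfrak H}C_X(X^{\mathfrak F})\ne1$, because $X^{\mathfrak F}$ is nilpotent if $X_{\mathfrak H}=1$. This gives (3)⇒(5). It remains to prove (4)⇒(1).

Assume (4). We claim that every non-abelian chief factor $V$ of $G$ below $G^{\mathfrak F}$ lies in $\mathfrak H$. If $G^{\mathfrak X}$ is $\pi$-soluble, this follows from Jordan–Hölder, since $G^{\mathfrak F}/G^{\mathfrak X}$ is $\mathfrak H$-by-nilpotent.

If (I) holds, we borrow an argument from [2, Lemma 3.1]. Suppose $V\notin\mathfrak H$, and identify $V$ with the unique minimal normal subgroup of $A=G/C_G(V)$. Then $C_A(V)=A_{\mathfrak H}=1$, and $V\le\mu(A)$ by (4). Since $V\le A^{\mathfrak F}$, the group $A$ has an $\mathfrak F$-critical subgroup $U$, and
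$$1\ne[V,U^{\mathfrak F}]\le V\cap U^{\mathfrak F}\trianglelefteq V.$$
By (I), a simple factor of $V$ is $\pi$-nilpotent. So $V$ is a $\pi'$-group and lies in $\mathfrak H$. This contradiction proves the claim.

Let $\rho$ be the set of primes $q$ with $C_q\notin\mathfrak H$. For the rest of this proof, form $\nu$ and $\zeta$ with $\rho$ in place of $\pi$. All $\mathfrak H$-groups are $\rho'$-groups. Hence $G^{\mathfrak F}$ is $\rho$-soluble by the claim, and $\mu(X)\le\nu(X)$ for every group $X$.

Now (4) gives $\nu^\infty(G)=G$, so $\zeta(G)=G$ by Theorem D. By (2.4), $G^{\mathfrak F}/O_{\rho'}(G^{\mathfrak F})$ is nilpotent. Every chief factor of $G$ below $O_{\rho'}(G^{\mathfrak F})$ lies in $\mathfrak H$, by the claim or by the definition of $\rho$. Extension closure gives $O_{\rho'}(G^{\mathfrak F})\in\mathfrak H$, so $G\in\mathfrak X$. ∎

## 7. Condition (II) is not necessary

Let $\pi(\mathfrak F)$ be the set of primes dividing the order of some group in $\mathfrak F$. The method above shows that no condition is needed at the other primes.

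**Theorem F.** *Suppose that, for each $p\in\pi\cap\pi(\mathfrak F)$, every $p$-critical group has $p$-soluble residual. Then $\nu^\infty(G)=\zeta(G)$ for every group $G$.*

*Proof.* As in §4, we must exclude a bad minimal normal subgroup $N$ that normalizes the residual of every subgroup of $G$. Choose $p\in\pi$ dividing $|N|$, and put $C=C_G(N)$ and $A=G/C$. If $p\in\pi(\mathfrak F)$ or $p\nmid|A|$, the subgroup $H$ of Lemma 2 has $p$-soluble residual, and Lemma 2(b) contradicts $(*)$.

So assume that $p\notin\pi(\mathfrak F)$ and $p$ divides $|A|$. Every group generated by $p$-elements now equals its own residual. Thus $N$ normalizes every $p$-subgroup of $G$, including its own Sylow $p$-subgroups. Hence $N$ is an elementary abelian $p$-group. For each $p$-element $x\in G$, the group $[N,x]\le N\cap\langle x\rangle$ has order at most $p$. So every non-trivial $p$-element of $A$ is a transvection on $N$.

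Write $N$ additively, and take a transvection $s:n\mapsto n+f(n)v$ in $A$, where $f$ is a linear form with $f(v)=0$. By irreducibility, the $A$-orbit of $v$ spans $N$. So some conjugate $t:n\mapsto n+g(n)w$ of $s$ has $f(w)\ne0=g(w)$. In particular, $v,w$ are linearly independent, and so are $f,g$.

If $g(v)=0$, then $s$ and $t$ centralize the factors of $0<\langle v\rangle<\langle v,w\rangle\le N$, so $st$ is a $p$-element. But the map
$$st-1:\ n\mapsto\big(f(n)+f(w)g(n)\big)v+g(n)w$$
has rank two, which is impossible.

Thus $g(v)\ne0$, and $N=\langle v,w\rangle\oplus(\ker f\cap\ker g)$. Both $s$ and $t$ centralize the second summand. On the first they act as non-trivial upper and lower unitriangular matrices. Hence $X=\langle s,t\rangle\cong\mathrm{SL}_2(p)$.

We have $X^{\mathfrak F}=X$. Also $O_{p'}(X)\ne1$, since it contains the central involution if $p$ is odd and has order $3$ if $p=2$. Choose $U\le G$ minimal with $UC/C=X$. Then $U\cap C\le\Phi(U)$, so Lemma 1 gives $O_{p'}(U^{\mathfrak F})\not\le C$. This contradicts $(*)$. ∎

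**Corollary.** *Let $\mathfrak F$ be the formation of all $\{2,3\}$-groups, and let $\pi$ contain $5$ (for example, let $\pi$ be the set of all primes). Then $\nu^\infty(G)=\zeta(G)$ for every group $G$, but (II) fails.*

*Proof.* For $p\in\{2,3\}$, the residual of a group is a $p$-group exactly when the group is a $\{2,3\}$-group. So the $p$-critical groups have prime order, and Theorem F applies.

On the other hand, every proper subgroup of $A_5$ is a $\{2,3\}$-group or has order $5$ or $10$, so its residual is a $5$-group. Since $A_5^{\mathfrak F}=A_5$, the group $A_5$ is $5$-critical and its residual is not $\pi$-soluble. ∎
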